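\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cH{\mathcal H}
\def\T{\mathcal T}
\def\bs{\mathbf s}
\def\bxi{\boldsymbol\xi}
\def\bmu{\boldsymbol\mu}
\def\one{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Sharp solvability of the fractional stochastic wave equation\\ with fractional Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the equation $\partial_t^2u=-(-\Delta)^{\kappa/2}u+u\dot W$ on $\R^d$ has a square integrable Skorohod solution, for all $d\ge1$, all $\kappa>0$ and all temporal and spatial Hurst parameters. The criterion consists of three inequalities. Two come from the first and second Wiener chaos, and the third cannot be detected by any fixed number of chaoses. For the classical wave equation on the line the criterion is $H_0+H>\frac34$. For time-dependent noise we also find the order of growth of the moments in time and the optimal mean-square H\"older exponents.
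\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{swe}
\begin{cases}
\partial_t^2u(t,x)=-(-\Delta)^{\kappa/2}u(t,x)+u(t,x)\dot W(t,x),& t>0,\ x\in\R^d,\\
u(0,x)=1,\qquad \partial_tu(0,x)=0,
\end{cases}
\end{equation}
where $\kappa>0$ and $\dot W$ is a centered stationary Gaussian noise with spectral measure
\[
|\lambda|^{1-2H_0}\,d\lambda\;\mu(d\xi),\qquad \mu(d\xi)=\prod_{i=1}^d|\xi^{(i)}|^{1-2H_i}\,d\xi .
\]
We allow $H_0\in(0,1]$ and any $H_1,\dots,H_d<1$. For $H_0=1$ the temporal factor is replaced by the Dirac mass at $0$, so that the noise does not depend on time. When all the parameters lie in $(0,1)$, the noise is a multiple of the mixed derivative of a fractional Brownian sheet. For $d=1$ we write $H=H_1$.

For noise that is white in time, equation \eqref{swe} can be treated by martingale methods \cite{dalang}. Balan, Jolis and Quer-Sardanyons \cite{bjq} found the threshold $H>\frac14$ for $d=1$, $\kappa=2$ and $H<\frac12$. For noise that is colored in time one uses the chaos expansion instead; see \cite{bs}. Chen, Deya, Song and Tindel \cite{cdst} proved that if $\kappa=2$, $d\le3$, $H_0\in(\frac12,1)$ and the spatial covariance is nonnegative, then the solution exists exactly when its first chaos does. Their condition is thus the one for additive noise \cite{bt,lhw}. Chen, Lee and Xia \cite{clx} conjectured that the additive condition also suffices for multiplicative noise beyond this setting.

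The covariance is not nonnegative when some $H_i<\frac12$, and less is known in that case. Song, Song and Xu \cite[Theorem 3.2]{ssx} solved \eqref{swe} for
\[
d=1,\qquad H_0\in[\tfrac12,1),\qquad H\in(\tfrac14,\tfrac12),\qquad 3-4H<\kappa\le2,
\]
and showed that $\kappa>3-4H$ is necessary when $H_0=\frac12$. Their approach was carried over to time-fractional equations in \cite{gss}. Recently Wang, Xia and Zheng \cite{wxz} proved that for $d=1$, $\kappa=2$ and $H_0=1$ the threshold is $H>-\frac14$. They point out that the interplay between temporal regularity and spatial roughness is less well understood than for the heat equation, on which see \cite{lhw2}.

We settle the question for all values of the parameters. Put
\[
b=\sum_{i=1}^d(2-2H_i),\qquad b_*=\min_{1\le i\le d}(2-2H_i).
\]
Theorem \ref{main} states that \eqref{swe} has a square integrable mild Skorohod solution if and only if
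\begin{align}
b&<\kappa\big(H_0+\tfrac12\big),\tag{C1}\label{C1}\\
\sum_{i=1}^d(3-4H_i)_+&<2\kappa H_0,\tag{C2}\label{C2}\\
b&\le\kappa+\frac\kappa4\,(b+b_*).\tag{C3}\label{C3}
\end{align}
For $H_0<1$ we also extend the moment bounds of \cite{ssx} to this whole region (Proposition \ref{mom}) and find the optimal H\"older exponents (Proposition \ref{hol}). A few comments follow.

\begin{itemize}
\item[(a)] Condition \eqref{C3} follows from \eqref{C1} if $\kappa\ge\frac43$, if $H_0\le\frac12$, or if $b+b_*\ge2$. Hence for $d=1$ and $H<\frac12$ the criterion is
\[
\kappa>\max\Big\{\frac{4-4H}{2H_0+1},\ \frac{3-4H}{2H_0}\Big\}.
\]
For $d=1$ and $\kappa=2$ it is $H_0+H>\frac34$, which joins the thresholds of \cite{bjq} and \cite{wxz} and includes noise that is rough in time. For $d=\kappa=2$ and $H_1,H_2<\frac12$ it is $H_0+H_1+H_2>\frac32$. This allows noise that is rough in both directions, which is impossible when $H_0=\frac12$ \cite[Proposition 3.4]{ssx}.

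\item[(b)] For $H_0<1$, condition \eqref{C1} is the additive condition. It is therefore not sufficient in general, even for nonnegative covariances. Condition \eqref{C3} appears to be new, and it is not strict. It comes from a high-frequency wave that is scattered many times without changing its temporal frequency; see Remark \ref{rem}. Proposition \ref{iso} gives the criterion for isotropic noise and confirms the solvability range predicted in \cite{wxz} for $d\ge2$.

\item[(c)] Exponential damping in time combined with scaling is taken from \cite{bcc,cdst,wxz}. Obstructions in the second chaos were used in \cite{bjq,ssx,lhw2,wxz}. The box in the proof of necessity of \eqref{C3} is Knapp's example from Fourier restriction theory. What we add is a two-sided estimate of the time integrals that keeps their oscillation, and a Schur test with singular weights for the remaining spatial integrals.
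\end{itemize}

We work with the exact fractional covariance in time, whereas \cite{ssx} also admits covariances comparable to it. Section \ref{s2} fixes notation, and Section \ref{s3} proves the criterion. Moments are treated in Section \ref{s4} and regularity in Section \ref{s5}. Section \ref{s6} contains three analytic lemmas.

\section{Preliminaries}\label{s2}

Write $\jp x=1+|x|$, $m=\kappa/2$ and $\omega(\xi)=|\xi|^m$. For $0\le i\le d$ let $a_i=1-2H_i$ and $b_i=1+a_i$. Three exponents will recur:
\[
\theta=2+2H_0-\frac bm,\qquad \alpha=m(\theta-1)=m(2-a_0)-b,\qquad \zeta=b-\kappa-\frac\kappa4(b+b_*).
\]
Condition \eqref{C1} says that $\theta>1$, or equivalently $\alpha>0$. Condition \eqref{C3} says that $\zeta\le0$. The constants $c,C$ are positive, may change from line to line, and do not depend on the chaos order $n$ unless we say so.

For a function $\varphi$ of time, set
\[
\|\varphi\|_\T^2=\int_\R|\widehat\varphi(\lambda)|^2|\lambda|^{a_0}d\lambda\quad\text{if }H_0<1,\qquad \|\varphi\|_\T=\Big|\int\varphi\Big|\quad\text{if }H_0=1.
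\]
Let $\cH$ be the Hilbert space obtained from $\mathcal S(\R^{1+d})$ and
$\|\varphi\|_\cH^2=\int\|\mathcal F\varphi(\cdot,\xi)\|_\T^2\,\mu(d\xi)$,
where $\mathcal F$ is the Fourier transform in space. We identify $\cH$ with a weighted $L^2$ space on the Fourier side. The noise is an isonormal process over $\cH$; multiplying it by a constant changes none of our statements. Its multiple integrals $I_n$ satisfy $\E I_n(g)^2=n!\|g\|^2_{\cH^{\otimes n}}$ for symmetric $g$, and
\begin{equation}\label{hyp}
\|I_n(g)\|_p\le(p-1)^{n/2}\|I_n(g)\|_2,\qquad p\ge2.
\end{equation}
See \cite{nualart} for these facts and for the Skorohod integral.

For $H_0<1$ let $\|\psi\|_*^2=\int|\widehat\psi(\lambda)|^2|\lambda|^{-a_0}d\lambda$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
\Big|\int_{\R^n}F(\bs)\prod_{j=1}^n\psi_j(s_j)\,d\bs\Big|\le\|F\|_{\T^{\otimes n}}\prod_{j=1}^n\|\psi_j\|_*.
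\end{equation}
Taking $\psi_j=\one_{[0,t]}$ shows that if $F$ is supported in $[0,t]^n$, then
\begin{equation}\label{mean}
\Big|\int F\,d\bs\Big|^2\le C^nt^{nb_0}\|F\|^2_{\T^{\otimes n}}.
\end{equation}
This is trivially true for $H_0=1$ as well.

\section{Existence and uniqueness of the solution}\label{s3}

The fundamental solution is given by $\mathcal FG_t(\xi)=\sin(t\omega(\xi))/\omega(\xi)$.

\begin{definition}
A \emph{solution} of \eqref{swe} is an adapted, square integrable random field such that, for all $t\ge0$ and $x\in\R^d$,
\[
u(t,x)=1+\int_0^t\int_{\R^d}G_{t-s}(x-y)u(s,y)\,W(ds,dy)
\]
in the Skorohod sense. When $G_t$ is a distribution, the product under the integral is formed in each chaos separately, through the Fourier transform (compare \cite{bs}).
\end{definition}

For $\bxi=(\xi_1,\dots,\xi_n)\in(\R^d)^n$ put $\eta_j=\xi_1+\dots+\xi_j$, $\omega_j=\omega(\eta_j)$ and $\omega_0=0$, and let $\bmu=\mu^{\otimes n}$. With $s_{n+1}=t$, define
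\[
f_n(\bs,\bxi;t)=\one_{\{0<s_1<\dots<s_n<t\}}\prod_{j=1}^n\frac{\sin(\omega_j(s_{j+1}-s_j))}{\omega_j},\qquad F_n=\sum_\pi f_n^\pi .
\]
Here $\pi$ runs over all permutations, and $f_n^\pi$ is $f_n$ with the pairs $(s_j,\xi_j)$ permuted by $\pi$. Let
\[
U_n(t)=\int\|f_n\|^2_{\T^{\otimes n}}d\bmu,\qquad V_n(t)=\frac1{n!}\int\|F_n\|^2_{\T^{\otimes n}}d\bmu\le n!\,U_n(t).
\]

We recall the standard reduction to these quantities \cite{bs,cdst,ssx}. Comparing chaos expansions shows that any solution is $u=1+\sum_{n\ge1}u_n$, where $u_n(t,x)$ is the multiple integral whose kernel has spatial Fourier transform $e^{-ix\cdot\eta_n}F_n/n!$. So the solution is unique, and $\E u(t,x)^2=1+\sum V_n(t)$ must be finite. Conversely, suppose that $\sum n!\,U_n(t)<\infty$ for all $t$. Full and partial symmetrizations are contractions, so the series for $u$ converges in $L^2$ and the integrand is a square integrable $\cH$-valued random variable. By \cite[Proposition 1.3.7]{nualart}, $u$ is then a solution.

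The substitution $(\bs,\bxi)\to(t\bs,t^{-1/m}\bxi)$ gives
\begin{equation}\label{scale}
U_n(t)=t^{n\theta}U_n(1),\qquad V_n(t)=t^{n\theta}V_n(1).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$, $\kappa>0$, $H_0\in(0,1]$ and $H_1,\dots,H_d<1$. Equation \eqref{swe} has a solution if and only if \eqref{C1}, \eqref{C2} and \eqref{C3} hold, and the solution is then unique. If $H_0<1$ and one of the conditions fails, then there is an $n$ such that $V_n(t)=\infty$ for all $t>0$.
\end{theorem}

For $H_0<1$, integration in time will produce the weight
\[
\Lambda(\omega',\omega)=\begin{cases}\jp{\omega-\omega'}^{a_0},&a_0\le0,\\ \jp{\omega+\omega'}^{a_0},&a_0>0.\end{cases}
\]
We are then left with the spatial integrals
\[
J_n(q)=\int\jp{\eta_n}^q\prod_{j=1}^n\frac{\Lambda(\omega_{j-1},\omega_j)}{\jp{\omega_j}^2}\,d\bmu=\big(K^n\jp\cdot^q\big)(0),
\]
where
\[
K\phi(v)=\int_{\R^d}\frac{\Lambda(\omega(v),\omega(w))}{\jp{\omega(w)}^2}\,\phi(w)\prod_{i=1}^d|w_i-v_i|^{a_i}\,dw.
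\]
We estimate these first.

\begin{lemma}\label{schur}
Assume $H_0<1$, \eqref{C1} and \eqref{C2}. There are $q_*\in[0,\alpha)$ and functions $\phi_q\ge\jp\cdot^q$ such that
\[
K\phi_q\le C\phi_{q+\zeta_+}\quad\text{and}\quad K\phi_q(0)<\infty\qquad\text{for } q_*\le q<\alpha.
\]
In particular, if \eqref{C3} also holds, then $J_n(q)\le C^n$ for each $q<\alpha$.
\end{lemma}

\begin{proof}
For $1\le i\le d$, let $c_i=a_i$ if $a_i>-\frac12$. Otherwise let $c_i=-b_i+\delta$, with $\delta>0$ small. For every $i$ with $a_i<0$ we then have
\begin{equation}\label{ci}
a_i\le c_i<0,\qquad a_i+c_i>-1.
\end{equation}
Moreover $b_i+c_i\le(3-4H_i)_++\delta$ for all $i$. So by \eqref{C2}, for small $\delta$,
\[
\alpha-ma_0-\sum_ic_i=2\kappa H_0-\sum_i(b_i+c_i)>0.
\]
Put
\[
q_*=\Big(ma_0+\sum_ic_i\Big)_+<\alpha,\qquad \phi_q(w)=\jp w^q\prod_{i:\,a_i<0}\Big(\frac{|w_i|}{\jp w}\Big)^{c_i}.
\]
Fix $v$ and let $M=\jp v$. Call $w$ \emph{near} if $a_0<0$, $|v|\ge1$ and $|v|/2\le|w|\le2|v|$. Call it \emph{far} otherwise.

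\emph{The far region.} For $N=1,2,4,\dots$ let $S_N=\{N\le\jp w<2N\}$. At far points of $S_N$ we have $\Lambda\le C(M\vee N)^{ma_0}$. By \eqref{oneD}, these points contribute to $K\phi_q(v)$ at most
\begin{equation}\label{far}
C(M\vee N)^{ma_0}N^{q+b-2m}\prod_i(1+|v_i|/N)^{a_i}.
\end{equation}
For $N\ge M$ this is at most $CN^{q-\alpha}$, and these terms have a bounded sum. They are the only terms when $v=0$, so $K\phi_q(0)<\infty$.

For $N<M$, the $i$-th factor of the product is at most $C(M/N)^{c_i}$ if $a_i\ge0$. It is at most $(M/N)^{c_i}(|v_i|/M)^{c_i}$ if $a_i<0$. Hence \eqref{far} is at most
\[
C(M/N)^{q_*}N^{q-\alpha}\phi_0(v)\le CN^{-\alpha}\phi_q(v),
\]
which is summable in $N$.

\emph{The near region.} Write $v=|v|x$ and $w=|v|y$, and let $\delta_v=|v|^{-m}$. Then
\[
\jp{\omega(w)-\omega(v)}\ge c|v|^m\big(\delta_v+\big||y|^2-1\big|\big).
\]
Let $\sigma=\min\{1,(b+b_*)/2\}$. By Lemma \ref{shell}, the near region contributes at most
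\[
C\phi_q(v)\,|v|^{-\alpha}\times\begin{cases}\log(2/\delta_v),&a_0+\sigma\ge0,\\ \delta_v^{\,a_0+\sigma},&a_0+\sigma<0.\end{cases}
\]
In the first case this is at most $C\phi_q(v)$. In the second case $\sigma<1$, so $\sigma=(b+b_*)/2$, and the total power of $|v|$ is $-\alpha-m(a_0+\sigma)=\zeta$. This proves $K\phi_q\le C\phi_{q+\zeta_+}$.

If $\zeta\le0$, iteration gives $J_n(q)\le C^{n-1}K\phi_q(0)$ for $q_*\le q<\alpha$. Smaller $q$ follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: sufficiency.} First let $H_0<1$. Given $\gamma_1,\dots,\gamma_n\ge1$, write $r_j=s_{j+1}-s_j$ and set
\[
k_n(\bs,\bxi;t)=\prod_{j=1}^n\one_{\{r_j>0\}}e^{-\gamma_jr_j}\frac{\sin(\omega_jr_j)}{\omega_j},\qquad\bs\in\R^n.
\]
With $\tau_j=\lambda_1+\dots+\lambda_j$, the Fourier transform of $k_n$ in $\bs$ is
\begin{equation}\label{khat}
\widehat k_n(\lambda_1,\dots,\lambda_n)=e^{-it\tau_n}\prod_{j=1}^n\frac1{(\gamma_j-i\tau_j)^2+\omega_j^2}.
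\end{equation}
When all $\gamma_j=1$,
\begin{equation}\label{fk}
f_n=\one_{\{s_1>0\}}e^{-s_1}\cdot e^tk_n.
\end{equation}
The first factor is a bounded multiplier by Lemma \ref{mult}. Lemmas \ref{time} and \ref{schur} therefore give
\begin{equation}\label{Un}
U_n(t)\le C^ne^{2t}J_n(0)\le C^ne^{2t}.
\end{equation}
Apply this at time $n$ and use \eqref{scale}. We get $U_n(t)\le C^n(t/n)^{n\theta}$. Since $\theta>1$, the series $\sum A^nn!\,U_n(t)$ converges for all $t>0$ and $A>0$.

If $H_0=1$, the three conditions remain true for some $H_0'<1$. By \eqref{mean}, $U_n(t)$ is at most $C(t)^n$ times the corresponding quantity for $H_0'$. So $\sum n!\,U_n(t)<\infty$ in this case too.

\emph{Step 2: necessity for $H_0<1$.} Here constants may depend on $n$ and $t$, but exponents do not. On the simplex $0<s_1<\dots<s_n<t$,
\begin{equation}\label{signs}
f_n=\sum_{\epsilon\in\{\pm1\}^n}e^{i\epsilon_n\omega_nt}\prod_{j=1}^n\frac{\epsilon_j}{2i\omega_j}\,e^{-i(\epsilon_j\omega_j-\epsilon_{j-1}\omega_{j-1})s_j}.
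\end{equation}
Choose smooth probability densities $\chi_1,\dots,\chi_n$ with disjoint compact supports in $(0,t)$, arranged from left to right. Let $\psi_j(s)=\chi_j(s)e^{i(\omega_j-\omega_{j-1})s}$. Since $|a_0|<1$,
\[
\|\psi_j\|_*^2\le C\jp{\omega_j-\omega_{j-1}}^{-a_0}.
\]
On the support of $\prod\psi_j(s_j)$ we have $F_n=f_n$. Integrate \eqref{signs} against this product. The term with all signs positive has modulus $\prod(2\omega_j)^{-1}$. In any other term, the first $j$ with $\epsilon_j=-1$ gives an additional factor $|\widehat\chi_j(2\omega_j)|$, and the remaining additional factors are at most $1$. Choose $R\ge1$ such that $|\widehat\chi_j|\le2^{-n-1}$ on $[2R,\infty)$ for all $j$. Then \eqref{dual} gives
\begin{equation}\label{low}
\|F_n\|^2_{\T^{\otimes n}}\ge c\prod_{j=1}^n\frac{\jp{\omega_j-\omega_{j-1}}^{a_0}}{\omega_j^2}\qquad\text{whenever }\min_{j\ge1}\omega_j\ge R.
\end{equation}

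If \eqref{C1} fails, then $V_1(t)\ge c\int_{\omega\ge R}\omega^{a_0-2}\,d\mu=\infty$.

If \eqref{C2} fails, the set $\mathcal I=\{i\ge1:H_i<\frac34\}$ is nonempty. Fix a large $R_1$. For large dyadic $N$, consider the region
\[
\eta_2\in[R_1,2R_1]^d,\qquad \eta_1^{(i)}\in[N,2N]\ \ (i\in\mathcal I),\qquad \eta_1^{(i)}\in[3R_1,4R_1]\ \ (i\notin\mathcal I).
\]
Its $\bmu$-measure is at least $cN^{\sum_i(3-4H_i)_+}$. On it, the right side of \eqref{low} is at least $cN^{-2m(1-a_0)}=cN^{-2\kappa H_0}$. Summing over $N$ gives $V_2(t)=\infty$.

Suppose that \eqref{C3} fails, so that $\zeta>0$. Relabel the coordinates so that $b_1=b_*$, and let $\mathbf e$ be the first basis vector. For large $M$ and a fixed small $\delta>0$, let
\[
\Pi=\big\{\xi:\ |\xi^{(1)}|\le\delta M^{1-m},\ |\xi^{(i)}|\le\delta M^{1-m/2}\text{ for }i\ge2\big\},\qquad \mu(\Pi)=cM^{\zeta+\kappa}.
\]
Take $\xi_1\in M\mathbf e+\Pi$ and $\xi_2,\dots,\xi_n\in\Pi$. Then $|\eta_j|^2=M^2(1+O(\delta M^{-m}))$, and hence
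\begin{equation}\label{knapp}
\omega_j=M^m+O(\delta),\qquad1\le j\le n.
\end{equation}
The right side of \eqref{low} is at least $cM^{-n\kappa+ma_0}$. Also $\mu(M\mathbf e+\Pi)$ is bounded below by a fixed power of $M$. Thus
\begin{equation}\label{blow}
V_n(t)\ge cM^{(n-1)\zeta-A},
\end{equation}
with $A$ independent of $n$. Choose $n$ with $(n-1)\zeta>A$ and let $M\to\infty$. This gives $V_n(t)=\infty$.

\emph{Step 3: necessity for $H_0=1$.} If $b\ge2\kappa$, then $V_1(t)=\int(1-\cos t\omega)^2\omega^{-4}d\mu=\infty$. We may therefore assume that $\theta_1:=4-b/m>0$. Note that $\theta_1=\theta+b_0$.

The next two estimates hold for every $H_0\in(0,1]$. They follow the exponential-time argument of \cite{bcc,ssx}. For $\operatorname{Re}z=1$ let
\[
L_n(z,\bxi)=\int_0^\infty e^{-zt}\int F_n(\bs,\bxi;t)\,d\bs\,dt=\frac1z\sum_\pi\prod_{j=1}^n\frac1{z^2+\omega(\xi_{\pi(1)}+\dots+\xi_{\pi(j)})^2}.
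\]
Jensen's inequality, \eqref{mean} and \eqref{scale} give
\begin{equation}\label{lap}
\int|L_n(z,\bxi)|^2d\bmu\le C^nn!\,\Gamma(n\theta_1+1)\,V_n(1).
\end{equation}
For $z=1$ all the summands of $L_n$ are positive. Let $E=\{\max_j|\xi_j|\le2\}$, so that $\bmu(E)=C^n$. The set $\{\max_j|\eta_j|\le1\}$ is contained in $E$. It has measure at least $c^n$, because $\inf_{|v|\le1}\mu\{\xi:|v+\xi|\le1\}>0$. By the symmetry of $E$, we get $\int_EL_n(1,\bxi)\,d\bmu\ge c^nn!$. The Cauchy--Schwarz inequality, \eqref{lap} and Stirling's formula now yield
\begin{equation}\label{Vlow}
V_n(1)\ge c^n(n!)^{1-\theta_1}.
\end{equation}

Return to $H_0=1$, where $\theta_1=\theta$. If \eqref{C1} fails, then $\theta\le1$, and $\sum V_n(t)$ diverges for large $t$ by \eqref{Vlow}.

If \eqref{C2} fails, note that $L_2(1,\bxi)^2\ge cN^{-2\kappa}$ on the regions used in Step 2. So $V_2(1)=\infty$ by \eqref{lap}.

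If \eqref{C3} fails, take $\bxi$ as in \eqref{knapp}, and let $\Omega=M^m$ and $z=1+i\Omega$. A partial sum containing $\xi_1$ gives
\[
z^2+\omega^2=\big(1+i(\Omega+\omega)\big)\big(1+i(\Omega-\omega)\big)=2i\Omega\big(1+O(\delta+\Omega^{-1})\big).
\]
A partial sum not containing $\xi_1$ has $\omega\le\Omega/2$, and so $|z^2+\omega^2|\ge\Omega^2/2$. For small $\delta$ and large $M$, the permutations with $\pi(1)=1$ therefore dominate, and $|L_n|\ge c\,\Omega^{-n-1}$, with $c$ depending on $n$. By \eqref{lap} we obtain \eqref{blow} again, with another $A$. Hence some $V_n(1)$ is infinite.
\end{proof}

\begin{remark}\label{rem}
Take $d=1$, $\kappa=\frac25$ and $H_0=\frac9{10}$. Conditions \eqref{C1} and \eqref{C2} hold for $H>0.72$, but the solution exists only for $H\ge\frac34$. When $\zeta>0$, Lemma \ref{schur} and the first inequality in \eqref{Un} show that $V_n$ is finite as long as $q_*+(n-1)\zeta<\alpha$. As $H\uparrow\frac34$ we have $q_*=0$, $\alpha\to0.06$ and $\zeta\downarrow0$. So the order of the first infinite chaos tends to infinity, while at $H=\frac34$ the solution exists for all time.
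\end{remark}

\begin{proposition}\label{iso}
Let $\mu(d\xi)=|\xi|^{b-d}d\xi$ with $b>0$. Then Theorem \ref{main} holds with $b_*=b$ and with \eqref{C2} replaced by $2b-d<2\kappa H_0$.
\end{proposition}

For $\kappa=2$ and $H_0=1$ the criterion becomes $b<\min\{3,2+d/2\}$. This is the range expected in \cite[Section 1.1]{wxz}, where $b=2d-2H$.

\begin{proof}
Only the spatial estimates change. In Lemma \ref{schur} take $\phi_q=\jp\cdot^q$ and $q_*=(ma_0+b-d)_+$. The first two conditions give $q_*<\alpha$. The far region is treated as before, using
\[
\int_{S_N}|w-v|^{b-d}dw\le CN^b(1+|v|/N)^{b-d}.
\]
In the near region, polar coordinates show that the integral of $(\delta_v+||y|^2-1|)^{a_0}$ over $\{|y-x|\le\rho\}$ is at most $C\rho^d(\delta_v+\rho)^{a_0}$. Lemma \ref{shell} is therefore replaced by the bound $C\sum\rho^b(\delta_v+\rho)^{a_0}$, summed over dyadic $\rho\le4$. This gives the same two cases, with $\sigma=\min\{1,b\}$.

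For necessity take $\mathcal I=\{1,\dots,d\}$, so that the region in Step 2 has measure at least $cN^{2b-d}$. Take for $\Pi$ the ball of radius $\delta M^{1-m}$. It has measure $cM^{\zeta+\kappa}$, and \eqref{knapp} still holds.
\end{proof}

\section{Moments of the solution and weak intermittency}\label{s4}

In this section and the next we assume $H_0<1$ and \eqref{C1}--\eqref{C3}. Let $\vartheta=\theta-(2H_0-1)_+>0$.

\begin{proposition}\label{mom}
For all $n\ge1$ and $t>0$,
\begin{equation}\label{two}
c^nt^{n\theta}(n!)^{-\vartheta}\le V_n(t)\le C^nt^{n\theta}(n!)^{-\vartheta}.
\end{equation}
Consequently, for all $p\ge2$, with constants independent of $p$, $t$ and $x$,
\[
c\exp\big(ct^{\theta/\vartheta}\big)\le\|u(t,x)\|_p\le C\exp\big(Cp^{1/\vartheta}t^{\theta/\vartheta}\big).
\]
\end{proposition}

Thus $u$ is weakly intermittent in the sense of \cite{ssx}, at the rate $t^{\theta/\vartheta}$. This rate equals $t$ for all $H_0\le\frac12$. In the range treated in \cite[Proposition 4.1]{ssx} the exponents are the ones found there. We do not prove a matching lower bound in $p$ or identify the constants; for exact asymptotics in special cases see \cite{bcc,bcw,wxz}.

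\begin{proof}
The sum $\sum_{n\ge0}x^n/(n!)^a$ lies between $ce^{cx^{1/a}}$ and $Ce^{Cx^{1/a}}$ for $a,x>0$ \cite[Lemma 6.3]{ssx}. Together with \eqref{hyp}, this reduces the proposition to \eqref{two}. By \eqref{scale} we may take $t=n$. Let $D_l=[l-1,l)$.

\emph{Upper bound for $H_0\le\frac12$.} If $H_0=\frac12$, the $f_n^\pi$ have disjoint supports, so $V_n=U_n$. If $H_0<\frac12$, then
\begin{equation}\label{gag}
\|\varphi\|_\T^2=c\iint|\varphi(s+h)-\varphi(s)|^2|h|^{-1-a_0}\,ds\,dh.
\end{equation}
The tensor power of this formula involves an $n$-fold difference of $F_n$, which uses its values at $2^n$ points. At most $2^n$ of the $f_n^\pi$ contribute to any one such difference. The Cauchy--Schwarz inequality gives $V_n\le2^nU_n$, and \eqref{Un} gives $V_n(n)\le C^n$.

\emph{Upper bound for $H_0>\frac12$.} For $\varphi\in L^2[0,n]$ and $\varphi_l=\one_{D_l}\varphi$,
\[
|\langle\varphi_l,\varphi_{l'}\rangle_\T|\le C\jp{l-l'}^{2H_0-2}\|\varphi_l\|_\T\|\varphi_{l'}\|_\T.
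\]
This is clear for $|l-l'|\le2$. Otherwise the kernel $|s-r|^{2H_0-2}$, cut off smoothly near $D_l\times D_{l'}$, has norm at most $C|l-l'|^{2H_0-2}$ in the Sobolev space $H^1\otimes H^1$, while $\|\cdot\|_{H^{-1}}\le C\|\cdot\|_\T$. It follows that
\[
\|\varphi\|_\T^2\le Cn^{2H_0-1}\sum_l\|\varphi_l\|_\T^2.
\]
Apply this in each variable of $F_n$. Consider a cube $D_{\mathbf l}=D_{l_1}\times\dots\times D_{l_n}$ in which the index $l$ occurs $n_l$ times. At most $\prod n_l!$ of the $f_n^\pi$ are nonzero on it. Hence
\begin{equation}\label{blocks}
V_n(n)\le C^nn^{(2H_0-1)n}\sum_{l_1\le\dots\le l_n}\ \prod_ln_l!\int\|\one_{D_{\mathbf l}}f_n\|^2_{\T^{\otimes n}}d\bmu.
\end{equation}

Fix $\mathbf l$. Put $\gamma_j=n_l$ if $j<n$ and $l_j=l_{j+1}=l$, and put $\gamma_j=1$ otherwise. Then $\one_{D_{\mathbf l}}f_n=\one_{D_{\mathbf l}}e^{\sum\gamma_jr_j}k_n$. The exponential is a product of monotone functions of one variable each. It is at most $e^{2n}$ on the cube, because $\sum r_j\le n$ and the gaps inside one block add up to at most $1$. By Lemmas \ref{mult}, \ref{time} and \ref{schur}, the integral in \eqref{blocks} is at most
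\[
C^n\prod_{l:\,n_l\ge1}n_l\cdot n_l^{-(n_l-1)}\le C^n\prod_l\frac1{n_l!}.
\]
Here we used $n_l\le2^{n_l}$ and $n_l!\le n_l^{n_l-1}$. The sum in \eqref{blocks} has at most $4^n$ terms, so $V_n(n)\le C^nn^{(2H_0-1)n}$.

\emph{Lower bound.} For $H_0\ge\frac12$ this is \eqref{Vlow}, since $1-\theta_1=-\vartheta$. Let $H_0<\frac12$, and let $P$ be the operator that subtracts the mean on each $D_l$. By \eqref{gag}, $\|\varphi\|_\T\ge c\|P\varphi\|_{L^2}$. Apply this in each variable, and keep the $n!$ cubes obtained by permuting $D=D_1\times\dots\times D_n$. This gives
\[
V_n(n)\ge c^n\int\|P^{\otimes n}f_n\|^2_{L^2(D)}\,d\bmu.
\]
Restrict to the set where $\omega_j\in[1,2]$ for odd $j$ and $\omega_j\in[3,4]$ for even $j$. Its measure is at least $c^n$.

For each $j$, the set $\{0,\pm\omega_j\pm\omega_{j-1}\}$ lies in $[-6,6]$ and its points are at least $1$ apart. By compactness, the Gram matrix of the corresponding exponentials in $L^2(D_j)$ has a uniformly bounded inverse. So there is $\psi_j\in L^2(D_j)$, of norm at most $C$, such that $\widehat\psi_j$ equals $1$ at $\omega_j-\omega_{j-1}$ and vanishes at the other points of the set. In particular $\psi_j$ has mean zero. When \eqref{signs} is integrated against $\prod\psi_j(s_j)$, only the term with all signs positive survives. Therefore
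\[
\|P^{\otimes n}f_n\|_{L^2(D)}\ge C^{-n}\prod_j(2\omega_j)^{-1}\ge c^n,
\]
and $V_n(n)\ge c^n$.
\end{proof}

\section{H\"older continuity}\label{s5}

The exponents in \cite[Proposition 5.1]{ssx} do not depend on $H_0$. The optimal ones do, through $\alpha=\kappa(H_0+\frac12)-b$. They agree with those of \cite{ssx} for $H_0=\frac12$ and are larger for $H_0>\frac12$.

\begin{proposition}\label{hol}
Let $\beta_1,\beta_2\in(0,1]$ with $\beta_1<\alpha/\kappa$ and $\beta_2<\alpha/2$. For $p\ge2$ and $T>0$ there is $C$ such that
\[
\|u(t,x)-u(t',x')\|_p\le C\big(|t-t'|^{\beta_1}+|x-x'|^{\beta_2}\big),\qquad t,t'\in[0,T],\quad x,x'\in\R^d.
\]
Hence $u$ has a modification that is locally H\"older continuous of every order below $\min\{1,\alpha/\kappa\}$ in time and below $\min\{1,\alpha/2\}$ in space. Conversely, for fixed $t>0$ and small $h>0$ and $|z|$,
\[
\|u(t+h,x)-u(t,x)\|_2\ge ch^{\alpha/\kappa},\qquad\|u(t,x+z)-u(t,x)\|_2\ge c|z|^{\alpha/2}.
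\]
\end{proposition}

\begin{proof}
By \eqref{khat} and \eqref{fk}, $t$ enters the kernel only through the factor $e^{t(1-i\tau_n)}$, and $x$ only through $e^{-ix\cdot\eta_n}$. We have
\[
|e^{(t+h)(1-i\tau)}-e^{t(1-i\tau)}|\le2e^{t+h}(h\jp\tau)^{\beta_1},\qquad|e^{-iz\cdot\eta}-1|\le2(|z||\eta|)^{\beta_2}.
\]
Lemmas \ref{mult} and \ref{time} then give
\[
\|u_n(t,x)-u_n(t',x')\|_2^2\le n!\,C^ne^{2(t\vee t')}\big(|t-t'|^{2\beta_1}J_n(\kappa\beta_1)+|x-x'|^{2\beta_2}J_n(2\beta_2)\big).
\]
Both $J_n$ are at most $C^n$ by Lemma \ref{schur}. The substitution behind \eqref{scale} shows that replacing the two points by $(nt,n^{1/m}x)$ and $(nt',n^{1/m}x')$ multiplies the left side by $n^{n\theta}$. So for $t,t'\le T$ the left side is at most
\[
C_T^n\,n!\,n^{-n\theta}\big(|t-t'|^{2\beta_1}+|x-x'|^{2\beta_2}\big).
\]
Since $\theta>1$, we may sum using \eqref{hyp}. Kolmogorov's criterion gives the modification.

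For the lower bounds it suffices to consider the first chaos. By \eqref{low} and scaling,
\[
\|u_1(t,x+z)-u_1(t,x)\|_2^2\ge c\int_{1\le|z||\xi|\le2}|e^{iz\cdot\xi}-1|^2\omega^{a_0-2}d\mu\ge c|z|^\alpha.
\]
For $0<s<t$, the time increment of $f_1$ is $2\omega^{-1}\sin(\omega h/2)\cos(\omega(t+h/2-s))$. Integrating it against $\chi_1(s)e^{i\omega s}$, as in the proof of \eqref{low}, gives
\[
\|u_1(t+h,x)-u_1(t,x)\|_2^2\ge c\int_{1\le h\omega\le2}\omega^{a_0-2}d\mu=ch^{2\alpha/\kappa}.\qedhere
\]
\end{proof}

\section{Appendix}\label{s6}

Throughout this section $H_0<1$, so that $|a_0|<1$.

\begin{lemma}\label{mult}
If $g$ is bounded and monotone on an interval $I$, then multiplication by $g\one_I$ has norm at most $C\sup_I|g|$ on $\T$.
\end{lemma}

\begin{proof}
On the Fourier side, multiplication by $\operatorname{sgn}(s-s_0)$ is a constant multiple of the Hilbert transform, conjugated by $e^{is_0\lambda}$. The Hilbert transform is bounded on $L^2(|\lambda|^{a_0}d\lambda)$ for $|a_0|<1$ \cite{hmw}. So indicators of half-lines are uniformly bounded multipliers. Up to an additive constant bounded by $\sup_I|g|$, the function $g\one_I$ is an integral of such indicators against a measure of total variation at most $4\sup_I|g|$.
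\end{proof}

\begin{lemma}\label{time}
Let $Q_\gamma(\tau,\omega)=|(\gamma-i\tau)^2+\omega^2|^{-2}$ and $\beta\in[0,1]$. Let $\gamma_1,\dots,\gamma_n\ge1$, all equal to $1$ if $a_0>0$. With $\tau_0=0$ and $\gamma_0=1$,
\[
\int_{\R^n}\jp{\tau_n}^{2\beta}\prod_{j=1}^n|\tau_j-\tau_{j-1}|^{a_0}Q_{\gamma_j}(\tau_j,\omega_j)\,d\tau
\le C^n\jp{\omega_n}^{2\beta}\prod_{j=1}^n\frac{1\vee(\gamma_{j-1}/\gamma_j)}{\gamma_j}\,\frac{\Lambda(\omega_{j-1},\omega_j)}{\jp{\omega_j}^2}.
\]
\end{lemma}

\begin{proof}
We have $Q_\gamma^{-1}=(\gamma^2+(\tau-\omega)^2)(\gamma^2+(\tau+\omega)^2)$. Hence, for $\gamma\ge1$ and $\beta\in[0,1]$,
\begin{equation}\label{Q}
\jp\tau^{2\beta}Q_\gamma(\tau,\omega)\le C\jp\omega^{2\beta-2}\sum_\pm(\gamma+|\tau\mp\omega|)^{-2}.
\end{equation}

Let $a_0\le0$. Splitting the integral according to whether $|x+y|\ge|x|/2$ gives
\[
\int_\R|x+y|^{a_0}\jp y^{-2-a_0}dy\le C\jp x^{a_0}.
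\]
After rescaling, this yields
\begin{equation}\label{step}
\int_\R|\Delta+y-y'|^{a_0}\frac{\jp{y/\gamma}^{-a_0}}{(\gamma+|y|)^2}\,dy\le\frac C\gamma(\gamma+|\Delta-y'|)^{a_0}\le\frac C\gamma\jp\Delta^{a_0}\jp{y'/\gamma}^{-a_0}.
\end{equation}
Insert \eqref{Q} in the integral, and fix one of the $2^n$ choices of signs $\epsilon_j$. Put $y_j=\tau_j-\epsilon_j\omega_j$ and $\Delta_j=\epsilon_j\omega_j-\epsilon_{j-1}\omega_{j-1}$, so that $y_0=0$. Integrate in $y_n,\dots,y_1$ by \eqref{step}. Between successive integrations use
\[
\jp{y_{j-1}/\gamma_j}\le\big(1\vee(\gamma_{j-1}/\gamma_j)\big)\jp{y_{j-1}/\gamma_{j-1}}.
\]
The claim follows because $|\Delta_j|\ge|\omega_j-\omega_{j-1}|$.

Let $a_0>0$, and put $\rho_j=1+|\tau_j|/\jp{\omega_j}$. Then
\[
|\tau_j-\tau_{j-1}|\le\jp{\omega_j+\omega_{j-1}}\rho_j\rho_{j-1},\qquad\jp{\tau_n}\le\jp{\omega_n}\rho_n.
\]
The integral now factorizes, and each $\rho_j$ appears with a power $r<3$. It remains to check that $\int\rho_j^rQ_1(\tau_j,\omega_j)\,d\tau_j\le C\jp{\omega_j}^{-2}$. For $|\tau_j|\le2\jp{\omega_j}$ use \eqref{Q}. Elsewhere use $Q_1\le C\tau_j^{-4}$.
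\end{proof}

For the last lemma take $c_i$ as in \eqref{ci}, and put $\bar c_i=\min\{c_i,0\}$. For $N>0$ and $x\in\R$,
\begin{equation}\label{oneD}
\int_{|y|\le2N}|y-x|^{a_i}(|y|/N)^{\bar c_i}dy\le CN^{b_i}(1+|x|/N)^{a_i}.
\end{equation}
To see this, scale to $N=1$. The bound is clear if $a_i\ge0$ or $|x|\ge4$. Otherwise the integrand is at most $|y-x|^{a_i+c_i}+|y|^{a_i+c_i}$, and $a_i+c_i>-1$.

\begin{lemma}\label{shell}
Let $a_0<0$ and $\sigma=\min\{1,(b+b_*)/2\}$. For $|x|=1$ and $0<\delta\le1$,
\[
\int_{|y|\le2}\big(\delta+\big||y|^2-1\big|\big)^{a_0}\prod_{i=1}^d|y_i-x_i|^{a_i}|y_i|^{\bar c_i}\,dy\le C\prod_{i=1}^d|x_i|^{\bar c_i}\sum_{k\ge0:\ 2^k\delta<4}(2^k\delta)^{a_0+\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume that $x_i\ne0$ whenever $a_i<0$. Let $\nu_i$ be the image of the measure
\[
\one_{\{|y_i|\le2\}}|y_i-x_i|^{a_i}(|y_i|/|x_i|)^{\bar c_i}dy_i
\]
under the map $z_i=y_i^2-x_i^2$. Choose $i_0$ with $|x_{i_0}|\ge d^{-1/2}$. Put $\sigma_{i_0}=\min\{1,b_{i_0}\}$, and $\sigma_i=\min\{1,b_i/2\}$ for $i\ne i_0$. Then $\sum\sigma_i\ge\sigma$. We claim that for $0<\rho\le8$,
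\begin{equation}\label{nu}
\nu_i([-\rho,\rho])\le C\rho^{\sigma_i},\qquad\frac{d\nu_i}{dz}(\rho)\le C\rho^{\sigma_i-1}.
\end{equation}
The density bound is claimed only at positive points.

Let $\ell=|x_i|\vee\sqrt\rho$. Put $\Theta=(\rho/\ell)^{b_i}$ if $a_i<0$, and $\Theta=\rho\ell^{a_i-1}$ if $a_i\ge0$. We have $\sqrt\rho\le\ell\le3$, and $\ell\ge d^{-1/2}$ when $i=i_0$. So $\Theta\le C\rho^{\sigma_i}$ in all cases.

On the set $Y=\{y_i:|z_i|\le\rho\}$ we have $|y_i|\le\sqrt2\,\ell$ and $||y_i|-|x_i||\le\rho/\ell$. In particular $|Y|\le4\rho/\ell$. There are three cases.
\begin{itemize}
\item If $a_i\ge0$, then $|y_i-x_i|^{a_i}\le C\ell^{a_i}$ on $Y$, so $\nu_i([-\rho,\rho])\le C\Theta$.
\item If $a_i<0$ and $x_i^2\ge2\rho$, then $|y_i|\ge|x_i|/\sqrt2$ on $Y$. The mass is at most $C|Y|^{b_i}\le C\Theta$.
\item If $a_i<0$ and $x_i^2<2\rho$, then \eqref{oneD} with $N=\sqrt{2\rho}\ge|x_i|$ bounds the mass by $C\rho^{b_i/2}\le C\Theta$.
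\end{itemize}
At $z_i=\rho>0$ we have $|y_i|\ge\ell\ge|x_i|$ and $\rho/(3\ell)\le|y_i-x_i|\le3\ell$. The Jacobian is $1/(2|y_i|)$, so the density is at most $C\Theta/\rho$. This proves \eqref{nu}.

Since $|y|^2-1=Z:=\sum z_i$, it remains to integrate $(\delta+|Z|)^{a_0}$ against $\nu_1\otimes\dots\otimes\nu_d$. The region $\max|z_i|\le\delta$ contributes at most $C\delta^{a_0+\sigma}$. Next consider the region $\rho<\max|z_i|\le2\rho$, where $\rho=2^k\delta<4$. The part where $|Z|\ge\rho/2$ contributes at most $C\rho^{a_0+\sigma}$, by the first bound in \eqref{nu}.

Where $|Z|<\rho/2$, some $z_i$ must be \emph{positive} and at least $\rho/(2d)$. Integrate first in that variable. By the density bound, and because $a_0>-1$, the result is at most
\[
C\rho^{\sigma_i-1}\int_{|Z|<\rho/2}|Z|^{a_0}dZ\le C\rho^{a_0+\sigma_i}.
\]
The other variables contribute at most $C\prod_{l\ne i}\rho^{\sigma_l}$. Summing over $i$ and $k$ finishes the proof.
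\end{proof}

\end{document}
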